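\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\supp}{supp}

\title{Minimax density estimation in weighted Korobov spaces,\\ uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax mean integrated squared error for densities in a weighted Korobov space is determined uniformly in the dimension. For every positive smoothness and every sequence of product weights tending to zero, it equals Pinsker's functional up to a factor independent of the dimension and the sample size. The ratio of the two tends to one, uniformly in the dimension, for general summable weights and for product weights of any exact polynomial order. A counterexample shows that this fails for some slowly decaying product weights, because densities are non-negative. The upper bound is attained by a kernel method. For ordered product and order dependent weights, it is also attained asymptotically by one estimator that knows neither the smoothness, nor the weights, nor the radius.
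\end{abstract}

\section{Introduction}

This paper is concerned with the best accuracy at which a probability density of many variables can be recovered from a sample. Under isotropic smoothness assumptions this accuracy deteriorates quickly with the dimension. Weighted Korobov spaces avoid the deterioration by making most groups of variables unimportant. Our aim is to find the resulting error exactly, with estimates that hold in all dimensions at once.

Let $Y_1,\dots,Y_M$ be independent with density $f$ on $[0,1]^d$. The Korobov space with smoothness $\alpha$ and weights $(\gamma_\fu)$ has the norm
\begin{equation}\label{eq:kor}
\|v\|_K^2=\sum_{h}\frac{|v_h|^2}{\beta_h},\qquad
\beta_h=\gamma_{\supp h}\prod_{j\in\supp h}|h_j|^{-\alpha},
\end{equation}
where $v_h$ are the Fourier coefficients of $v$. Kazashi and Nobile \cite{KN} estimated $f$ by a regularized linear combination of kernel functions centred at lattice points. For $\alpha>1$ and every $\epsilon>0$ they proved that the mean integrated squared error (MISE) is $\mathcal O(M^{-1/(1+1/\alpha+\epsilon)})$; see \cite[Theorem 4.3, Corollary 4.4]{KN}. The constant is independent of $d$ when the weights decay fast enough, and the argument then needs $\sum_h\beta_h^\tau<\infty$ for some $\tau\le1$. Their lower bound is the univariate one, for even $\alpha$, so it does not see the weights or the dimension. They left open how to proceed when the regularity class is unknown. Ye, Tan, Wang and He \cite{YTWH} extended the method to $\mathbb R^d$, again with a loss of $\epsilon$ in the exponent.

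The exact asymptotic risk over ellipsoids was found by Pinsker \cite{Pinsker} for Gaussian white noise, and by Efromovich and Pinsker \cite{EP} for univariate densities. Sharp adaptive estimators in low dimensions are given in \cite{Efromovich,Rigollet,RT}. Densities of mixed smoothness in a fixed dimension are treated in \cite{CGP}. Closest to our setting, Ingster and Suslina \cite{IS} studied weighted tensor product spaces with polynomial weights in the white noise model. There the signal need not be non-negative. For densities this constraint is a real obstacle: unless $\sum_h\beta_h<\infty$, the unit ball of \eqref{eq:kor} is not uniformly bounded in the supremum norm, and the usual perturbations of the uniform density may become negative.

Let $\cE_d(M)$ be the minimax MISE over the densities with $\|f-1\|_K\le R$, and let
\begin{equation}\label{eq:rho}
\rho_d(M):=\min_{\kappa>0}\Bigl\{R^2\kappa^2+\frac1M\sum_{h\ne0}\Bigl(1-\frac{\kappa}{\sqrt{\beta_h}}\Bigr)_+^2\Bigr\}
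\end{equation}
be Pinsker's functional. Our main result, Theorem~\ref{thm:main}, has two parts. First,
\[
c\,\rho_d(M)\le\cE_d(M)\le\rho_d(M)\qquad\text{for all } 1\le d\le\infty \text{ and } M\ge1,
\]
with an explicit $c>0$. This holds for every $\alpha>0$ and all product weights $\gamma_\fu=\prod_{j\in\fu}\gamma_j$ with $\gamma_j\to0$. Without the condition $\gamma_j\to0$, no estimator is consistent uniformly in $d$. The bounds also hold for general weights with $\sum_h\beta_h<\infty$. Second,
\begin{equation}\label{eq:sharp}
\sup_{1\le d\le\infty}\Bigl|\frac{\cE_d(M)}{\rho_d(M)}-1\Bigr|\longrightarrow0\qquad(M\to\infty)
\end{equation}
whenever $\sum_h\beta_h<\infty$, which covers the dimension independent setting of \cite{KN}. The same is true for product weights with $\gamma_j\asymp j^{-a}$, for all $a>0$ and $\alpha>0$, and for product weights with $\gamma_j=\mathcal O(j^{-a})$ and $a>\min(\alpha,1)$.

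Neither part extends to all weights. For each $a<\min(\alpha,1)$ we construct product weights with $\gamma_j\le j^{-a}$ for which \eqref{eq:sharp} is false. We also give non-product weights for which $\cE_\infty(M)$ is smaller than $\rho_\infty(M)$ by a power of $M$. Finally, Theorem~\ref{thm:adapt} shows that a single estimator has risk at most $(1+o(1))\rho_d(M)$, uniformly in $d$, for all $\alpha$, all $R$, and all ordered product and order dependent (POD) weights of at most factorial growth. For these weights this answers the question of \cite{KN} on unknown regularity.

The functional \eqref{eq:rho} and the linear filter attaining it are due to Pinsker, so the upper bound for known parameters is classical in substance. Our contribution lies in the lower bounds, the counterexamples and the adaptation to the weights. The first lower bound restores non-negativity by adding the square of a random perturbation. The second follows the van Trees approach \cite{GL,Dalelane}, combined with a count showing that variables of large index carry a negligible part of $\rho_d(M)$. The counterexamples use Riesz products.

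Section~\ref{sec:2} fixes the setting and the estimator. Section~\ref{sec:3} contains error estimates for general Fourier ellipsoids, which Section~\ref{sec:4} applies to Korobov spaces. Section~\ref{sec:5} deals with unknown parameters, and Section~\ref{sec:6} lists what remains open.

\section{Density classes and kernel estimators}\label{sec:2}

\subsection{Fourier ellipsoids}

For $1\le d\le\infty$ let $\Z_d$ be the set of integer sequences $h$ whose support $\supp h$ is a finite subset of $\{j: j\le d\}$. We write $\be_j$ for the $j$th unit vector and $[J]:=\{1,\dots,J\}$. The functions $\psi_h(x):=e^{2\pi i h\cdot x}$, $h\in\Z_d$, form an orthonormal basis of $L^2([0,1]^d)$, whose norm and inner product we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Put $v_h:=\langle v,\psi_h\rangle$.

Until Section~\ref{sec:4}, $(\beta_h)_{h\in\Z_\infty}$ is any non-negative family such that $\beta_0=1$, $\beta_{-h}=\beta_h$, infinitely many $\beta_{m\be_1}$ are positive, and
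\begin{equation}\label{eq:decay}
\#\{h\in\Z_\infty:\beta_h>\lambda\}<\infty\qquad\text{for every }\lambda>0.
\end{equation}
Let $\|v\|_K^2:=\sum_{h\in\Z_d}|v_h|^2/\beta_h$, where $v_h$ must vanish if $\beta_h=0$. Every density satisfies $\|f\|_K^2=1+\|f-1\|_K^2$. We therefore fix $R>0$ and set
\[
\cF_d:=\{f\ge0:\ f_0=1,\ \|f-1\|_K\le R\},\qquad
\cE_d(M):=\inf_{\tilde f}\sup_{f\in\cF_d}\E\|\tilde f-f\|^2,
\]
where $\tilde f$ ranges over all real valued estimators based on $Y_1,\dots,Y_M$.

\begin{remark}\label{rem:fano}
Condition \eqref{eq:decay} is necessary for $\sup_d\cE_d(M)\to0$. If it fails for some $\lambda$, then for $d$ large $\cF_d$ contains as many densities $1+c\cos(2\pi h\cdot x)$ as we like, with $c=\min(1,R\sqrt\lambda)$. Their mutual distances equal $c$, and their Kullback--Leibler divergences from the uniform density are at most $c^2/2$. Fano's inequality \cite[Chapter 2]{Tsybakov} gives $\sup_d\cE_d(M)\ge c^2/4$ for every $M$.
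\end{remark}

Let $w_h(\kappa):=(1-\kappa/\sqrt{\beta_h})_+$, understood as $0$ if $\beta_h=0$. In dimension $d$, sums involving $w_h$ run over $\Z_d\setminus\{0\}$, and this is how \eqref{eq:rho} is to be read. The function minimized there is strictly convex and continuously differentiable, and it tends to infinity as $\kappa\to0$ and as $\kappa\to\infty$. Denote its minimizer by $\kappa_*$, and put $w^*_h:=w_h(\kappa_*)$ and $\rho:=\rho_d(M)$. Let $b_1\ge b_2\ge\cdots$ be the values of $\beta_h$ on the pairs $\{h,-h\}\subset\Z_d\setminus\{0\}$.

\begin{lemma}\label{lem:rho}
We have
\begin{equation}\label{eq:stat}
MR^2\kappa_*^2=\sum_hw_h^*(1-w_h^*),\qquad M\rho=\sum_hw_h^*.
\end{equation}
Moreover, $\bar\rho:=\max_{n\ge1}\min(2n/M,R^2b_n)$ satisfies $\bar\rho/4\le\rho\le2\bar\rho$.
\end{lemma}

\begin{proof}
The first identity says that the derivative vanishes at $\kappa_*$, and the second follows from it. For any $\kappa$ and $n$, either $\kappa^2\ge b_n/4$, or $w_h(\kappa)\ge1/2$ for at least $2n$ frequencies. Hence $\rho\ge\bar\rho/4$. Next take $\kappa^2=\bar\rho/R^2$, and let $n$ be the number of pairs with $\beta_h>\kappa^2$. If $n\ge1$, then $R^2b_n>\bar\rho$, which forces $2n/M\le\bar\rho$. Thus $\rho\le2\bar\rho$.
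\end{proof}

\subsection{The estimator}

We use the variational method of \cite{KN} with a different kernel. For $\kappa>0$ let
\[
\Lambda_\kappa:=\{h\in\Z_d\setminus\{0\}:\beta_h>\kappa^2\},\qquad
K_\kappa(x,x'):=\sum_{h\in\Lambda_\kappa}\bigl(\sqrt{\beta_h}-\kappa\bigr)\psi_h(x-x').
\]
This kernel is positive semidefinite and of finite rank. Choose centres $x_1,\dots,x_N$ for which the matrix $(\psi_h(x_k))_{h\in\Lambda_\kappa,\,k\le N}$ has rank $|\Lambda_\kappa|$. Since the $\psi_h$ are linearly independent, $N=|\Lambda_\kappa|$ centres suffice. Then $V_N:=\operatorname{span}\{K_\kappa(x_k,\cdot):k\le N\}$ consists of all real trigonometric polynomials with frequencies in $\Lambda_\kappa$. The estimator is $1+u$, where $u\in V_N$ solves
\begin{equation}\label{eq:var}
\langle u,v\rangle+\kappa\langle u,v\rangle_{K_\kappa}=\frac1M\sum_{m=1}^Mv(Y_m)\qquad\text{for all }v\in V_N,
\end{equation}
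and $\langle\cdot,\cdot\rangle_{K_\kappa}$ is the inner product of the reproducing kernel Hilbert space of $K_\kappa$.

The left side of \eqref{eq:var} equals $\sum_{h\in\Lambda_\kappa}u_h\overline{v_h}/w_h(\kappa)$. Hence $1+u=\hat f_{w(\kappa)}$, where for any \emph{filter} $w$, that is, any finitely supported family $w_h=w_{-h}\in[0,1]$, we write
\[
\hat f_w:=1+\sum_{h\neq0}w_h\hat\theta_h\psi_h,\qquad \hat\theta_h:=\frac1M\sum_{m=1}^M\psi_{-h}(Y_m).
\]
If a true density is wanted, one may project $\hat f_w$ onto the closed convex set of square integrable densities. This does not increase the error.

\section{General error estimates}\label{sec:3}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
For every filter $w$ and every $f\in\cF_d$,
\begin{equation}\label{eq:filter}
\E\|\hat f_w-f\|^2\le R^2\sup_{h\ne0}(1-w_h)^2\beta_h+\frac1M\sum_hw_h^2 .
\end{equation}
For $\kappa=\kappa_*$ the estimator \eqref{eq:var} has MISE at most $\rho$ on $\cF_d$. For $\kappa=(1+\eta)\kappa_*$ with $\eta>0$ it has MISE at most $(1+\eta)^2\rho$, and
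\begin{equation}\label{eq:size}
|\Lambda_\kappa|\le(1+1/\eta)M\rho.
\end{equation}
\end{proposition}

\begin{proof}
The variable $\hat\theta_h$ has mean $f_h$ and variance $(1-|f_h|^2)/M$, so Parseval's identity gives \eqref{eq:filter}. The two risk bounds follow because $(1-w_h(\kappa))^2\beta_h\le\kappa^2$, and $w_h(\kappa)\le w_h^*$ for $\kappa\ge\kappa_*$. On $\Lambda_{(1+\eta)\kappa_*}$ we have $w_h^*\ge\eta/(1+\eta)$, and so \eqref{eq:stat} yields \eqref{eq:size}.
\end{proof}

\subsection{Lower bound up to a constant}

Let $T:=\sum_{h\in\Z_\infty}\beta_h\in[1,\infty]$, and let $A\in[1,\infty]$ be the least constant such that
\begin{equation}\label{eq:A}
\beta_k\beta_l\le A\,\beta_{k+l}\qquad\text{for all }k,l\in\Z_\infty.
\end{equation}
When $T$ is finite, perturbations with small $K$-norm are uniformly small. The next result shows that finiteness of $A$ is an adequate substitute.

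\begin{proposition}\label{prop:lower}
For all $d$ and $M$,
\[
\cE_d(M)\ge\frac{\mu}{1100}\,\rho_d(M),\qquad\text{where}\quad \mu:=\frac{1}{\max(1,R^2)\min(T,\sqrt A)}.
\]
\end{proposition}

\begin{proof}
Assume $\mu>0$. Taking $l=-k$ in \eqref{eq:A} shows $b_1\le\min(T,\sqrt A)$. Let $n$ attain the maximum defining $\bar\rho$. Let $\Lambda$ be the union of $n$ pairs $\{h,-h\}$ with $\beta_h\ge b_n$, and assign an independent uniform sign $\varepsilon_h=\varepsilon_{-h}$ to each pair. Put
\[
\sigma^2:=\frac{\mu\bar\rho}{32},\qquad t^2:=\frac{\sigma^2}{2n},\qquad g:=t\sum_{h\in\Lambda}\varepsilon_h\psi_h .
\]
Since $\bar\rho\le R^2b_n$ and $\bar\rho\le2n/M$, we have
\begin{equation}\label{eq:gbounds}
\|g\|^2=\sigma^2\le\frac1{32},\qquad\|g\|_K^2\le\frac{\mu R^2}{32},\qquad 8Mt^2\le\frac14 .
\end{equation}

We first turn $g$ into a density $f^\varepsilon=1+g+q$. If $T\le\sqrt A$, take $q:=0$. Then $\|g\|_\infty^2\le T\|g\|_K^2\le1/32$, so $f^\varepsilon$ is a density. Otherwise take $q:=g^2-\sigma^2$. Then $q$ has integral zero, and
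\[
f^\varepsilon=(g+\tfrac12)^2+\tfrac34-\sigma^2>0 .
\]
In both cases $\sqrt{f^\varepsilon(x)}$ is a $1$-Lipschitz function of $g(x)$, and this function does not depend on $\varepsilon$.

Next we bound $q$ in the second case. Suppose that $k,l,k',l'\in\Lambda$ and $k+l=k'+l'=m\ne0$. Then $\E[\varepsilon_k\varepsilon_l\varepsilon_{k'}\varepsilon_{l'}]$ vanishes unless the four indices match in pairs up to sign. Because $0\notin\Lambda$ and $m\neq0$, this leaves only $(k',l')=(k,l)$ or $(l,k)$. Therefore
\[
\E|q_m|^2\le2t^4\,\#\{(k,l)\in\Lambda^2:k+l=m\}.
\]
Summing over $m\neq0$, and using \eqref{eq:A}, \eqref{eq:gbounds} and $\mu^2R^2A\le1$, we get
\[
\E\|q\|^2\le2\sigma^4\le\frac{\sigma^2}{16},\qquad
\E\|q\|_K^2\le2A\Bigl(\sum_{k\in\Lambda}\frac{t^2}{\beta_k}\Bigr)^2=2A\|g\|_K^4\le\frac{R^2}{512}.
\]
The outer bounds are trivial when $q=0$. Thus the event $G:=\{\|q\|_K\le R/2\}$ has probability at least $1-1/128$, and $f^\varepsilon\in\cF_d$ on $G$.

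We finish by Assouad's argument. If $\varepsilon$ and $\varepsilon'$ differ on one pair, the Lipschitz property gives $\|\sqrt{f^\varepsilon}-\sqrt{f^{\varepsilon'}}\|^2\le8t^2$. The total variation distance between the laws of the two samples is then at most $(8Mt^2)^{1/2}\le1/2$. Draw $\varepsilon$ at random and the sample from $f^\varepsilon$. Any guess of a given sign is wrong with probability at least $1/4$. For an estimator $\tilde f$, guess $\varepsilon_h$ by the sign of $\operatorname{Re}\tilde f_h$, and let $D\le n$ be the number of pairs guessed wrongly. Then $\E D\ge n/4$, and
\[
\|\tilde f-f^\varepsilon\|^2\ge\tfrac12\|\tilde f-1-g\|^2-\|q\|^2\ge\frac{\sigma^2D}{2n}-\|q\|^2 .
\]
Taking the expectation on $G$ gives
\[
\cE_d(M)\ge\frac{\sigma^2}{2}\Bigl(\frac14-\frac1{128}\Bigr)-\frac{\sigma^2}{16}=\frac{15\mu\bar\rho}{8192}.
\]
Lemma~\ref{lem:rho} completes the proof.
\end{proof}

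\subsection{Sharp lower bound}

We use the van Trees inequality \cite{GL} in the following form. Let a real parameter have a $C^1$ prior density on a compact interval, vanishing at the end points, with Fisher information $I_0$. If the data have a positive density, smooth in the parameter, with Fisher information at most $I$, then every estimator has Bayes quadratic risk at least $1/(I+I_0)$.

\begin{proposition}\label{prop:sharp}
Let $M\to\infty$, with $d=d(M)$ arbitrary, and suppose $M\kappa_*^2\to\infty$. Assume one of the following.
\begin{enumerate}
\item[(a)] $T<\infty$.
\item[(b)] For some constant $C$ we have $\max_j|h_j|\le M^C$ on $\Lambda_{\kappa_*}$, and there are integers $J=J(M)\ge1$ with
\[
J\rho\log M\to0,\qquad\#\{h\in\Lambda_{\kappa_*}:\supp h\not\subset[J]\}=o(M\rho).
\]
\end{enumerate}
Then $\cE_d(M)\ge(1-o(1))\rho_d(M)$.
\end{proposition}

\begin{proof}
Let $\Lambda:=\Lambda_{\kappa_*}$ in case (a), and $\Lambda:=\{h\in\Lambda_{\kappa_*}:\supp h\subset[J]\}$ in case (b). By \eqref{eq:stat}, $\sum_{h\in\Lambda}w_h^*=(1-o(1))M\rho$. For each pair $\{h,-h\}\subset\Lambda$ choose a representative $h$ and put $\varphi_h:=\sqrt2\cos(2\pi h\cdot x)$ and $\varphi_{-h}:=\sqrt2\sin(2\pi h\cdot x)$.

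Fix $\eta\in(0,1/4)$. By smoothly truncating and rescaling the normal density, we obtain an even $C^1$ density, supported in some interval $[-Q,Q]$, with variance at most $1$ and Fisher information at most $1+\eta$. Let $\xi_h$, $h\in\Lambda$, be independent with this density, and define
\[
u_h:=\min\Bigl(\frac{w_h^*}{1-w_h^*},\frac1\eta\Bigr),\qquad s_h^2:=\frac{(1-\eta)u_h}{M},\qquad z_h:=s_h\xi_h,\qquad g:=\sum_{h\in\Lambda}z_h\varphi_h .
\]
Note that $w_h^*/(1+\eta)\le u_h/(1+u_h)\le w_h^*$. In particular $\sigma^2:=\sum_hs_h^2\le(1+1/\eta)\rho$.

Choose a smooth function $\chi$ with $|\chi|\le\eta$, $|\chi'|\le1$, and $\chi(y)=y$ for $|y|\le\eta/2$. For every $z$,
\[
f^z:=1+\chi(g)-\int\chi(g)\,\mathrm dx
\]
is a density bounded below by $1-2\eta$, and $\|\partial f^z/\partial z_h\|\le1$. So the Fisher information of the sample about $z_h$ is at most $M/(1-2\eta)$. Given an estimator $\tilde f$, let $\hat z_h$ be $\langle\tilde f,\varphi_h\rangle$ clipped to $[-Qs_h,Qs_h]$. The van Trees inequality, applied conditionally on the other coordinates of $z$, gives
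\[
\E(\hat z_h-z_h)^2\ge\Bigl(\frac{M}{1-2\eta}+\frac{1+\eta}{s_h^2}\Bigr)^{-1}\ge\frac{1-2\eta}{M}\,\frac{u_h}{1+u_h}\ge\frac{(1-3\eta)w_h^*}{M}.
\]
On the event $G:=\{\|g\|_K\le R,\ \|g\|_\infty\le\eta/2\}$ we have $f^z=1+g\in\cF_d$ and $\|\tilde f-f^z\|^2\ge\sum_h(\hat z_h-z_h)^2$. The last sum never exceeds $4Q^2\sigma^2$. Hence
\[
\cE_d(M)\ge(1-3\eta)(1-o(1))\rho-4Q^2(1+1/\eta)\,\rho\,\P(G^c).
\]
As $\eta$ is arbitrary, it remains to prove $\P(G^c)\to0$.

Since $1/\beta_h=(1-w_h^*)^2/\kappa_*^2$ on $\Lambda$, we have $s_h^2/\beta_h\le(1-\eta)w_h^*(1-w_h^*)/(M\kappa_*^2)$. Each of these numbers is at most $1/(4M\kappa_*^2)$, and by \eqref{eq:stat} their sum is at most $(1-\eta)R^2$. Thus $\|g\|_K^2$ has mean at most $(1-\eta)R^2$ and variance at most $Q^2R^2/(4M\kappa_*^2)\to0$. It follows that $\P(\|g\|_K>R)\to0$.

In case (a), for every finite $H\subset\Z_\infty$ the Cauchy--Schwarz inequality gives
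\[
\|g\|_\infty\le\sqrt2\,Q\sum_hs_h\le\sqrt2\,Q\Bigl(\frac{|H|}{\sqrt{\eta M}}+R\Bigl(\sum_{h\notin H}\beta_h\Bigr)^{1/2}\Bigr).
\]
This is below $\eta/2$ if we take first $H$ and then $M$ large.

In case (b) we use the Salem--Zygmund argument \cite[Chapter 6]{Kahane}. The polynomial $g$ has at most $J$ variables, and Bernstein's inequality for derivatives gives $\|\partial_jg\|_\infty\le2\pi M^C\|g\|_\infty$. So $\|g\|_\infty$ is at most twice the maximum of $|g|$ on a uniform grid of $\lceil2\pi JM^C\rceil^J$ points. At each point $\sum_hs_h^2\varphi_h(x)^2=\sigma^2$. Hoeffding's inequality therefore yields
\[
\P(\|g\|_\infty>\eta/2)\le2\lceil2\pi JM^C\rceil^J\exp\Bigl(-\frac{\eta^2}{32Q^2\sigma^2}\Bigr).
\]
For large $M$ we have $J\le M$, because $M\rho\ge MR^2\kappa_*^2\to\infty$. The right side thus tends to zero, as $J\sigma^2\log M\to0$.
\end{proof}

\section{Application to weighted Korobov spaces}\label{sec:4}

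From now on $\beta_h$ is given by \eqref{eq:kor}, with $\alpha>0$, $\gamma_\fu\ge0$, $\gamma_\emptyset=1$ and $\gamma_{\{1\}}>0$. We keep the assumption \eqref{eq:decay}, which for product weights means $\gamma_j\to0$. Constants $c,C>0$ may depend on $\alpha$, $R$, the weights and fixed auxiliary parameters, but not on $d$ or $M$.

\subsection{The minimax risk}

For product weights and $\tau>1/\alpha$ we have
\begin{equation}\label{eq:S}
S_\tau:=\sum_{h\in\Z_\infty}\beta_h^\tau=\prod_{j\ge1}\bigl(1+2\zeta(\alpha\tau)\gamma_j^\tau\bigr),
\end{equation}
where $\zeta$ is the Riemann zeta function.

\begin{lemma}\label{lem:kappa}
We have $\sup_d\rho_d(M)\to0$, and $\rho\ge R^2\kappa_*^2\ge cM^{-\alpha/(\alpha+1)}$ for all $d$ and $M$. If $S_\tau<\infty$, then $\rho\le CM^{-1/(1+\tau)}$.
\end{lemma}

\begin{proof}
The first claim follows from $\rho_d\le\rho_\infty$ and \eqref{eq:decay}. If $\kappa_*$ is below a fixed constant, at least $c\kappa_*^{-2/\alpha}$ frequencies $m\be_1$ have $w_h^*\in[1/2,3/4]$. Then \eqref{eq:stat} gives $M\kappa_*^{2+2/\alpha}\ge c$. For larger $\kappa_*$ the second claim is trivial. For the last claim, use $|\Lambda_\kappa|\le S_\tau\kappa^{-2\tau}$ and take $\kappa^2=M^{-1/(1+\tau)}$ in \eqref{eq:rho}.
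\end{proof}

To verify condition (b) of Proposition~\ref{prop:sharp}, we show that few of the relevant frequencies involve a variable of large index.

\begin{lemma}\label{lem:count}
Let the weights be of product form. Assume either $\gamma_j=\mathcal O(j^{-a})$ with $a>\alpha$, or $\gamma_j\asymp j^{-a}$ with $0<a\le\alpha$. Put $p:=\min(\alpha,a)$, $J:=\lceil M^{p/(2p+2)}\rceil$ and
\[
\mathcal B:=\{h\in\Lambda_{\kappa_*}:\supp h\not\subset[J]\}.
\]
Then, uniformly in $d$, we have $J\rho\log M\to0$ and $|\mathcal B|=o(M\rho)$.
\end{lemma}

\begin{proof}
We have $S_\tau<\infty$ for every $\tau>1/p$, so the first claim follows from Lemma~\ref{lem:kappa}. For the second we may assume $d>J$.

Let $a>\alpha$. For $\tau>1/\alpha$,
\[
|\mathcal B|\le\kappa_*^{-2\tau}S_\tau\sum_{j>J}2\zeta(\alpha\tau)\gamma_j^\tau\le C\,M^{\tau\alpha/(\alpha+1)}J^{1-a/\alpha}.
\]
If $\tau$ is close to $1/\alpha$, this is $o(M^{1/(\alpha+1)})$, and hence $o(M\rho)$ by Lemma~\ref{lem:kappa}.

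Now let $a\le\alpha$, and put $X:=\kappa_*^{-2/a}$ and $t:=\log X$. Lemma~\ref{lem:kappa} gives $t\asymp\log M$, so $J\ge X^\delta$ for a fixed $\delta>0$. Let $\mathcal H:=\{h\in\Z_d\setminus\{0\}:\beta_h\ge4\kappa_*^2\}$. Since $w_h^*\ge1/2$ on $\mathcal H$, we have $|\mathcal H|\le2M\rho$. Fix an integer $k>1/\delta$. For a small $c$, the set $\mathcal H$ contains every sum of $k$ distinct unit vectors with indices at most $cX^{1/k}$. Consequently $X\le CM\rho$.

Consider first the elements of $\mathcal B$ with $|\supp h|>t^{3/4}$, and take $\tau:=(1+t^{-1/3})/a$. Both $\zeta(\alpha\tau)$ and $\sum_j\gamma_j^\tau$ are $\mathcal O(t^{1/3})$. The number of these elements is therefore at most
\[
e^{-t^{3/4}}\kappa_*^{-2\tau}\sum_he^{|\supp h|}\beta_h^\tau
=e^{-t^{3/4}}Xe^{t^{2/3}}\prod_j\bigl(1+2e\zeta(\alpha\tau)\gamma_j^\tau\bigr)
\le Xe^{-t^{3/4}+Ct^{2/3}},
\]
which is $o(M\rho)$.

Write each remaining element as $h'+m\be_j$, where $j>J$ is the largest index in its support. For each pair $(h',m)$ that occurs, let $y=y(h',m)\in(J,d]$ be the largest $j$ that occurs with it. The number of remaining elements is at most $\Sigma:=\sum_{(h',m)}y(h',m)$. We compare $\Sigma$ with $|\mathcal H|$ by splitting the index $y$ into five smaller ones.

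We have $\beta_{h'}|m|^{-\alpha}\gamma_y>\kappa_*^2$ and $\gamma_j\asymp j^{-a}$. So there is a fixed $c_0\in(0,1)$ such that
\begin{equation}\label{eq:split}
h'+\be_{j_1}+\dots+\be_{j_4}+m\be_{j_5}\in\mathcal H
\end{equation}
whenever $j_1,\dots,j_5$ are distinct, lie outside $\supp h'$, and satisfy $j_1\cdots j_5\le c_0y$. To count such tuples, choose $j_1,\dots,j_4$ successively in $[t,y^{1/8}]$. At most $t$ values are forbidden at each step, so for large $M$ the sum of $1/j$ over the allowed values is at least $\frac18\log y-\log t-2\ge\delta t/9$. Since $y/(j_1\cdots j_4)\ge\sqrt y$, there are then at least $c_0y/(2j_1\cdots j_4)$ choices of $j_5$. This gives at least $cyt^4$ tuples.

A frequency \eqref{eq:split}, together with the tuple $(j_1,\dots,j_5)$ of indices from its support, determines $(h',m)$. It therefore arises at most $(t^{3/4}+5)^5$ times. We conclude that
\[
ct^4\,\Sigma\le(t^{3/4}+5)^5|\mathcal H|,
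\]
and thus $\Sigma\le Ct^{-1/4}M\rho$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $R>0$.
\begin{enumerate}
\item[(i)] For product weights with $\gamma_j\to0$, and for all $1\le d\le\infty$ and $M\ge1$,
\[
\frac{\rho_d(M)}{1100\max(1,R^2)\sqrt{A_\gamma}}\le\cE_d(M)\le\rho_d(M),\qquad A_\gamma:=\prod_{j\ge1}\max(1,2^\alpha\gamma_j,\gamma_j^2)<\infty .
\]
For general weights with $T<\infty$, the same holds with $T$ in place of $\sqrt{A_\gamma}$.
\item[(ii)] The ratio $\cE_d(M)/\rho_d(M)$ tends to $1$ as $M\to\infty$, uniformly in $1\le d\le\infty$, in each of the following cases:
\begin{itemize}
\item general weights with $T<\infty$;
\item product weights with $\gamma_j=\mathcal O(j^{-a})$ for some $a>\min(\alpha,1)$;
\item product weights with $\gamma_j\asymp j^{-a}$ for some $a>0$.
\end{itemize}
\end{enumerate}
The upper bound $\rho_d(M)$ is achieved by the kernel estimator \eqref{eq:var} with $\kappa=\kappa_*$.
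\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For (i), by Proposition~\ref{prop:lower} it suffices to check $A\le A_\gamma$, and we do so coordinate by coordinate. If $k_j=0$ or $l_j=0$, the $j$th factors of $\beta_k\beta_l$ and $\beta_{k+l}$ agree. If $k_j=-l_j\ne0$, their ratio is at most $\gamma_j^2$. In the remaining case $|k_j+l_j|\le2|k_j||l_j|$, so the first factor is at most $2^\alpha\gamma_j$ times the second.

For (ii) it suffices to consider an arbitrary sequence $d=d(M)$. Lemma~\ref{lem:kappa} gives $M\kappa_*^2\to\infty$, so Proposition~\ref{prop:sharp}(a) settles the case $T<\infty$. By \eqref{eq:S}, this includes product weights with $\gamma_j=\mathcal O(j^{-a})$ and $\min(\alpha,a)>1$. All other listed cases fall under Lemma~\ref{lem:count}. Moreover, on $\Lambda_{\kappa_*}$ we have $|h_j|^\alpha\le\kappa_*^{-2}\sup_\fu\gamma_\fu\le CM$. Hence Proposition~\ref{prop:sharp}(b) applies.
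\end{proof}

\begin{corollary}\label{cor:rates}
Consider product weights with $\gamma_j\to0$.
\begin{enumerate}
\item[(i)] For fixed $d<\infty$ and $\gamma_1,\dots,\gamma_d>0$, we have $\cE_d(M)\asymp\bigl((\log M)^{d-1}/M\bigr)^{\alpha/(\alpha+1)}$ as $M\to\infty$, with constants depending on $d$.
\item[(ii)] Let $p:=\min\bigl(\alpha,\sup\{a>0:\sum_j\gamma_j^{1/a}<\infty\}\bigr)$, where $\sup\emptyset:=0$. The supremum of all $r\ge0$ for which $\sup_d\cE_d(M)=\mathcal O(M^{-r})$ equals $p/(p+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:rho} and the hyperbolic cross estimate $b_n\asymp n^{-\alpha}(\log n)^{\alpha(d-1)}$; see for example \cite{KSU}. In (ii), every $r<p/(p+1)$ is admissible by \eqref{eq:S} and Lemma~\ref{lem:kappa}. Conversely, let $r=q/(q+1)$ with $q>0$ be admissible. Theorem~\ref{thm:main} and Lemma~\ref{lem:rho}, with $d=\infty$, give $\min(2n/M,R^2b_n)\le CM^{-q/(q+1)}$ for all $n$ and $M$. Taking $M=\lfloor cn^{q+1}\rfloor$ with $c$ small yields $b_n=\mathcal O(n^{-q})$. But $b_n$ is at least $\gamma_1n^{-\alpha}$, and at least the $n$th largest $\gamma_j$. Hence $q\le p$.
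\end{proof}

The number $p$ also governs the tractability of $L^2$-approximation from linear functionals \cite{NSW}.

\begin{remark}
For $d\ge2$, Corollary~\ref{cor:rates}(i) shows that the $\epsilon$ in \cite[Corollary 4.4]{KN} cannot simply be set to zero; $\rho_d(M)$ is the exact replacement. Part (ii) shows that dimension independence there requires the parameter $\delta$ of the summability condition to be tied to $\epsilon$. For instance, $\alpha=4$ and $\gamma_j=j^{-2}$ satisfy that condition when $1<\alpha-4\delta<2$, but the best dimension independent exponent is $2/3$ and not $4/5$.
\end{remark}

\begin{remark}
By \eqref{eq:size}, $N\le(1+1/\eta)M\rho$ centres give the risk $(1+\eta)^2\rho$. When $p=\alpha$ this is $M^{1/(\alpha+1)+o(1)}$ centres, compared with about $M^{2/(\alpha+1)}$ in \cite{KN}. If a circulant linear system is preferred, a rank-$1$ lattice $x_k=\{kz/N\}$ with any prime $N>|\Lambda_\kappa|^2$ can be used, by the standard argument for reconstructing lattices (cf.\ \cite{Kaemmerer}). Indeed, $|h_j|\le|\Lambda_\kappa|/2$ on $\Lambda_\kappa$, so for a random $z$ two given frequencies satisfy $h\cdot z\equiv h'\cdot z\pmod N$ with probability $1/N$. Some $z$ therefore avoids all such coincidences, and the rank condition holds.
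\end{remark}

\subsection{Limits of the theorem}

It is natural to ask whether \eqref{eq:sharp} holds for all product weights tending to zero, and whether $\cE_d\asymp\rho_d$ for all general weights. Both answers are negative. We will use the following consequence of Hoeffding's inequality:
\begin{equation}\label{eq:hoeff}
\P(|\hat\theta_h-f_h|>y)\le4e^{-My^2/4}.
\end{equation}

\begin{proposition}\label{prop:fail}
Let $0<a<\min(\alpha,1)$. There are non-increasing product weights with $0<\gamma_j\le j^{-a}$, and sequences $d_i,M_i\to\infty$, such that for every $R>0$
\[
\limsup_{i\to\infty}\frac{\cE_{d_i}(M_i)}{\rho_{d_i}(M_i)}<1 .
\]
\end{proposition}

\begin{proof}
Fix $\tau$ and $\nu$ with $\max(1,1/\alpha)<\tau<\nu<1/a$. Let $d_0:=0$ and $d_1:=2$, and let $d_i\ge2d_{i-1}$ be chosen below. Put $\gamma_j:=d_i^{-a}$ for $j$ in the block $I_i:=\{d_{i-1}+1,\dots,d_i\}$. For $i\ge2$ we write
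\[
d:=d_i,\qquad\lambda:=d_i^{-a},\qquad M=M_i:=\lceil\lambda^{-1-\nu}\rceil,\qquad\vartheta:=\max(2^{-a},2^{-\alpha})<1 .
\]
Define
\[
H_0:=\{h\in\Z_{d_{i-1}}\setminus\{0\}:\beta_h>\vartheta\lambda\},\qquad H_1:=\{\pm\be_j:j\in I_i\}.
\]
Then $\beta_h=\lambda$ on $H_1$, and $\beta_h\le\vartheta\lambda$ for every nonzero $h\in\Z_d$ outside $H_0\cup H_1$. Also $|H_0|\le C_i\lambda^{-\tau}$, where $C_i$ is determined by the earlier blocks. We choose $d_i$ so large that $|H_0|/M\le\lambda/i$.

For fixed $\delta\in(0,1)$ and any $\kappa$, either $\kappa^2\ge(1-\delta)^2\lambda$, or $w_h(\kappa)\ge\delta$ on $H_1$. Since $\nu<1/a$, we have $|H_1|/(M\lambda)\to\infty$. Hence
\begin{equation}\label{eq:rholow}
\rho_d(M)\ge(1-o(1))R^2\lambda .
\end{equation}

We next show that the small coefficients on $H_1$ cannot use the whole norm of a density. Let $f\in\cF_d$, and put
\[
t:=\lambda R^2/8,\qquad S:=\{j\in I_i:|f_{\be_j}|\le t\},\qquad r^2:=\frac2\lambda\sum_{j\in S}|f_{\be_j}|^2 .
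\]
We claim that
\begin{equation}\label{eq:gap}
R^2-r^2\ge c_R:=\min\bigl(R^2/2,\,e^{-8/R^2}\bigr).
\end{equation}
We may assume $r^2\ge R^2/2$. With $z:=2/r^2\le4/R^2$, the Riesz product
\[
P(x):=\prod_{j\in S}\Bigl(1-\frac{2z}\lambda\operatorname{Re}\bigl(f_{\be_j}e^{2\pi ix_j}\bigr)\Bigr)
\]
is non-negative, because $2zt/\lambda\le1$. It satisfies
\[
\sum_h\beta_h|P_h|^2=\prod_{j\in S}\Bigl(1+\frac{2z^2}{\lambda}|f_{\be_j}|^2\Bigr)\le e^{z^2r^2}\le e^{8/R^2}.
\]
Since $f\ge0$, the Cauchy--Schwarz inequality gives
\[
0\le\langle f,P\rangle=1-zr^2+\sum_{|\supp h|\ge2}f_h\overline{P_h}\le-1+(R^2-r^2)^{1/2}e^{4/R^2}.
\]
This proves \eqref{eq:gap}.

Now estimate $f_h$ by $\hat\theta_h$ on $H_0$, by $\hat\theta_h\mathbf 1\{|\hat\theta_h|>t/2\}$ on $H_1$, and by $0$ at all other nonzero frequencies. The set $H_0$ contributes at most $\lambda/i$ to the MISE. Let $G$ be the event that $|\hat\theta_h-f_h|\le t/4$ throughout $H_1$. We have $Mt^2\asymp d^{a(\nu-1)}$, and the squared error on $H_1$ never exceeds $8d$. So by \eqref{eq:hoeff}, the error on $H_1$ outside $G$ contributes $o(\lambda)$.

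On $G$, every retained frequency of $H_1$ has $|f_h|>t/4$. At most $16R^2\lambda/t^2=\mathcal O(1/\lambda)$ frequencies of $H_1$ have this property, and they contribute $\mathcal O(1/(\lambda M))=o(\lambda)$. Every discarded frequency of $H_1$ is $\pm\be_j$ with $j\in S$. On $G$, the coefficients estimated by zero therefore contribute at most
\[
\lambda r^2+\vartheta\lambda(R^2-r^2)\le\lambda\bigl(R^2-(1-\vartheta)c_R\bigr).
\]
All these bounds are uniform in $f\in\cF_d$. Comparison with \eqref{eq:rholow} completes the proof.
\end{proof}

Thus the threshold $\min(\alpha,1)$ in Theorem~\ref{thm:main}(ii) cannot be lowered. Without the product structure, even the rate can change.

\begin{proposition}\label{prop:additive}
Let $\gamma_{\{j\}}=j^{-a}$ with $0<a<\alpha/(\alpha+2)$, and let $\gamma_\fu=0$ for $|\fu|\ge2$. Then $\cE_\infty(M)/\rho_\infty(M)=\mathcal O(M^{-c})$ for some $c>0$.
\end{proposition}

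\begin{proof}
Since $b_n\ge n^{-a}$, Lemma~\ref{lem:rho} gives $\rho_\infty(M)\ge cM^{-a/(a+1)}$. Every $f\in\cF_\infty$ is a sum of univariate functions. Integrating it against the non-negative finite products $\prod_j(1-\cos(2\pi mx_j+\arg f_{m\be_j}))$ shows that $\sum_j|f_{m\be_j}|\le1$ for every $m\neq0$.

Put $t:=C(\log M/M)^{1/2}$ and $m_0:=\lceil t^{-1/(\alpha+1)}\rceil$. Estimate $f_h$ by $\hat\theta_h\mathbf 1\{|\hat\theta_h|>t\}$ for $h=m\be_j$ with $1\le|m|\le m_0$ and $j\le M^{1/a}$, and by $0$ for all other $h\ne0$. If all these $\hat\theta_h$ are within $t/2$ of $f_h$, each squared error is at most $\frac32t|f_h|$, and their sum is at most $3tm_0$. By \eqref{eq:hoeff}, the opposite event contributes $\mathcal O(1/M)$ when $C$ is large. The other frequencies contribute at most $R^2(m_0^{-\alpha}+1/M)$. Hence $\cE_\infty(M)=\mathcal O\bigl((\log M/M)^{\alpha/(2\alpha+2)}\bigr)$. Finally, $\alpha/(2\alpha+2)>a/(a+1)$ by the assumption on $a$.
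\end{proof}

\section{Unknown smoothness and weights}\label{sec:5}

In this section the weights are of the ordered POD form
\begin{equation}\label{eq:pod}
\gamma_\fu=\Gamma_{|\fu|}\prod_{j\in\fu}\gamma_j,\qquad\gamma_1\ge\gamma_2\ge\dots\ge0,\qquad0\le\Gamma_s\le C(s!)^C .
\end{equation}
Product weights correspond to $\Gamma_s=1$. Some knowledge of the ordering is indispensable. If all orderings are allowed, the argument of Remark~\ref{rem:fano} applies to the densities $1+c\cos(2\pi x_j)$ and rules out consistency uniformly in $d$.

We select a filter by sample splitting, a classical device; see \cite{Massart}, and \cite{RT} for its use with Pinsker's kernels. Two facts make it work here. Monotonicity reduces the infinitely many unknown weights to a family whose log-cardinality is polylogarithmic in $M$, and a small penalty removes the need for $f$ to be bounded.

Let $L:=\lceil\log_2M\rceil$ and $\mathcal G:=\{i/L^2:i\in\Z,\ |i|\le L^4\}\cup\{\infty\}$. Let $\mathcal Q$ be the set of nonzero $h\in\Z_d$ with $\supp h\subset[M]$, $|\supp h|\le L$ and $\max_j|h_j|\le M$. Given $\alpha'\in\mathcal G\cap(0,\infty)$, values $c_1,\dots,c_L\in\mathcal G$, and values $y_1\le\dots\le y_M$ in $\mathcal G$, define
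\begin{equation}\label{eq:family}
\ell(h):=c_{|\supp h|}+\sum_{j\in\supp h}\bigl(y_j+\alpha'\log|h_j|\bigr),\qquad w_h:=\bigl(1-e^{\ell(h)/2}\bigr)_+
\end{equation}
for $h\in\mathcal Q$, and $w_h:=0$ elsewhere. Let $n(w)$ be the number of nonzero $w_h$, and let $\cW$ be the set of these filters with $n(w)\le M$. A non-decreasing sequence is determined by the multiplicities of its values. Hence
\[
\log|\cW|\le(L+1)\log|\mathcal G|+|\mathcal G|\log(M+1)=\mathcal O(L^5).
\]

Split the sample into parts of sizes $M_2:=\lceil M/L\rceil$ and $M_1:=M-M_2$. In this section $\hat f_w$ is computed from the part of size $M_1$, and $P_2v$ is the average of $v$ over the other part. The estimator is $\hat f:=\hat f_{\hat w}$, where $\hat w$ minimizes
\begin{equation}\label{eq:select}
\|\hat f_w\|^2-2P_2\hat f_w+\frac{n(w)}{ML}\qquad\text{over }w\in\cW,
\end{equation}
with ties broken by a fixed rule. It depends only on the sample.

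\begin{lemma}\label{lem:oracle}
There are absolute constants $M_0$ and $C_0$ such that, for $M\ge M_0$, all $d$, all densities $f\in L^2$ and all $w\in\cW$,
\[
\E\|\hat f-f\|^2\le\Bigl(1+\frac4L\Bigr)\E\|\hat f_w-f\|^2+\frac{4n(w)}{ML}+\frac{C_0L^{15}\|f\|^2}{M}.
\]
\end{lemma}

\begin{proof}
Condition on the first part of the sample. For $w'\in\cW$ put $v:=\hat f_{w'}-\hat f_w$ and $n:=n(w)+n(w')$. The polynomial $v$ has at most $n$ frequencies, so
\[
\|v\|_\infty\le\sqrt n\,\|v\|,\qquad\int v^2f\,\mathrm dx\le\|v\|_\infty\|v\|\,\|f\|\le\sqrt n\,\|f\|\,\|v\|^2 .
\]
Let $\omega:=\log|\cW|+2\log M=\mathcal O(L^5)$. By Bernstein's inequality \cite[Chapter 2]{Massart} and a union bound, with probability at least $1-M^{-2}$ we have, for all $w'$,
\[
P_2v-\langle v,f\rangle\le\|v\|\,\Delta,\qquad\Delta:=\Bigl(\frac{2\sqrt n\,\|f\|\,\omega}{M_2}\Bigr)^{1/2}+\frac{\sqrt n\,\omega}{M_2}.
\]
Choose $M_0$ so that $8L^4\omega^2\le M$ for $M\ge M_0$. Then
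\[
2L\Delta^2\le\frac{8L^2\sqrt n\,\|f\|\,\omega}{M}+\frac{4L^3n\omega^2}{M^2}\le\frac n{ML}+\frac{32L^5\omega^2\|f\|^2}{M}.
\]
Take $w'=\hat w$. The minimality in \eqref{eq:select} gives
\[
\|\hat f-f\|^2\le\|\hat f_w-f\|^2+\frac{n(w)-n(\hat w)}{ML}+2\|v\|\Delta,
\]
while
\[
2\|v\|\Delta\le\frac{\|v\|^2}{2L}+2L\Delta^2\le\frac{\|\hat f-f\|^2+\|\hat f_w-f\|^2}{L}+2L\Delta^2 .
\]
The terms containing $n(\hat w)$ cancel, and we obtain
\[
\Bigl(1-\frac1L\Bigr)\|\hat f-f\|^2\le\Bigl(1+\frac1L\Bigr)\|\hat f_w-f\|^2+\frac{2n(w)}{ML}+\frac{32L^5\omega^2\|f\|^2}{M}.
\]
On the exceptional event we use $\|\hat f-f\|^2\le2(1+M)+2\|f\|^2$. Since $\|f\|\ge1$, taking expectations proves the lemma.
\end{proof}

\begin{theorem}\label{thm:adapt}
For every $\alpha>0$, every $R>0$, and all weights \eqref{eq:pod} satisfying \eqref{eq:decay}, the estimator defined by \eqref{eq:select} satisfies
\[
\limsup_{M\to\infty}\ \sup_{1\le d\le\infty}\ \sup_{f\in\cF_d}\frac{\E\|\hat f-f\|^2}{\rho_d(M)}\le1 .
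\]
For such weights it is therefore minimax up to a constant in the cases of Theorem~\ref{thm:main}(i), and up to a factor $1+o(1)$ in the cases of Theorem~\ref{thm:main}(ii), uniformly in $d$.
\end{theorem}

\begin{proof}
Fix $\eta>0$, and put $\kappa:=(1+\eta)\kappa_*$ and $\Lambda:=\Lambda_\kappa$. All statements below hold for $M$ beyond a threshold independent of $d$. By \eqref{eq:size} and Lemma~\ref{lem:kappa}, $|\Lambda|\le M$.

Let $h\in\Lambda$ have $s$ nonzero entries, the last at position $j$. We stay in $\Lambda$ if we change signs, reduce the moduli of entries without making them zero, or move the last entry to an empty earlier position. Hence
\[
2^s\prod_{i\in\supp h}|h_i|\le M\qquad\text{and}\qquad j\le2^s(j-s+1)\le M .
\]
So $\Lambda\subset\mathcal Q$, and $\sum_{i\in\supp h}\log|h_i|\le L$ on $\Lambda$.

With the exact parameters $\alpha'=\alpha$, $c_s=\log(\kappa^2/\Gamma_s)$ and $y_j=-\log\gamma_j$, formula \eqref{eq:family} gives $\ell_0(h)=\log(\kappa^2/\beta_h)$, which is negative exactly on $\Lambda$. By Lemma~\ref{lem:kappa} and \eqref{eq:pod}, these parameters satisfy $c_s\ge-CL\log L$ for $s\le L$, and $y_j\ge-C$. Round each parameter up to the next element of $\mathcal G$, and let $\ell\ge\ell_0$ and $w$ be the result. A frequency in $\mathcal Q$ that involves a parameter larger than $L^2$ has $\ell_0(h)\ge L^2-CL\log L>0$, so it is not in $\Lambda$. Therefore
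\[
0\le\ell(h)-\ell_0(h)\le(1+2L)/L^2\le3/L\qquad\text{for }h\in\Lambda .
\]
It follows that $w$ is supported in $\Lambda$, so that $w\in\cW$. It also follows that $w_h\le w_h^*$ and $(1-w_h)^2\beta_h\le e^{3/L}\kappa^2$ for all $h\ne0$. By \eqref{eq:filter}, for $f\in\cF_d$,
\[
\E\|\hat f_w-f\|^2\le e^{3/L}(1+\eta)^2R^2\kappa_*^2+\frac1{M_1}\sum_h(w_h^*)^2\le(1+o(1))(1+\eta)^2\rho .
\]
The other two terms in Lemma~\ref{lem:oracle} are $o(\rho)$. Indeed, $n(w)/(ML)\le(1+1/\eta)\rho/L$, while $\|f\|^2\le1+R^2\sup_\fu\gamma_\fu$ and $M\rho\ge cM^{1/(\alpha+1)}$. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Conclusions}\label{sec:6}

For product weights, we have found the minimax MISE in weighted Korobov spaces, up to a dimension independent constant, in every case where consistency uniformly in the dimension is possible. For summable weights and for weights of exact polynomial order, we have found it up to a factor $1+o(1)$. When the weights are of ordered POD form, these bounds can be reached without knowing the parameters of the class.

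Some questions remain. For the weights of Proposition~\ref{prop:fail} we know the order of the risk and that Pinsker's constant is wrong, but we do not know the right constant. We have not decided whether \eqref{eq:sharp} holds for all product weights with $\gamma_j=\mathcal O(j^{-a})$ at the threshold $a=\min(\alpha,1)$. For general weights with $T=A=\infty$, Proposition~\ref{prop:additive} shows that a different formula is needed. Our upper bounds concern the kernel $K_\kappa$, and we do not claim them for the unmodified Korobov kernel. Finally, Theorem~\ref{thm:adapt} is asymptotic, and its estimator searches through quasi-polynomially many filters. A fast method with the same guarantee would be of practical interest.

\begin{thebibliography}{99}
\small
\bibitem{CGP} G.~Cleanthous, A.~G.~Georgiadis and E.~Porcu, Minimax density estimation on Sobolev spaces with dominating mixed smoothness, arXiv:1906.06835 (2019).
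\bibitem{Dalelane} C.~Dalelane, Exact minimax risk for density estimators in non-integer Sobolev classes, arXiv:math/0504383 (2005).
\bibitem{Efromovich} S.~Efromovich, Adaptive estimation of and oracle inequalities for probability densities and characteristic functions, \emph{Ann. Statist.} \textbf{36} (2008), 1127--1155.
\bibitem{EP} S.~Yu.~Efromovich and M.~S.~Pinsker, Estimation of square-integrable probability density of a random variable, \emph{Probl. Inf. Transm.} \textbf{18} (1982), 175--189.
\bibitem{GL} R.~D.~Gill and B.~Y.~Levit, Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound, \emph{Bernoulli} \textbf{1} (1995), 59--79.
\bibitem{IS} Yu.~I.~Ingster and I.~A.~Suslina, Estimation and detection of high-variable functions from Sloan--Wo\'zniakowski space, \emph{Math. Methods Statist.} \textbf{16} (2007), 318--353.
\bibitem{Kahane} J.-P.~Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.
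\bibitem{Kaemmerer} L.~K\"ammerer, Reconstructing hyperbolic cross trigonometric polynomials by sampling along rank-1 lattices, \emph{SIAM J. Numer. Anal.} \textbf{51} (2013), 2773--2796.
\bibitem{KN} Y.~Kazashi and F.~Nobile, Density estimation in RKHS with application to Korobov spaces in high dimensions, \emph{SIAM J. Numer. Anal.} \textbf{61} (2023), 1080--1102; arXiv:2108.12699.
\bibitem{KSU} T.~K\"uhn, W.~Sickel and T.~Ullrich, Approximation of mixed order Sobolev functions on the $d$-torus: asymptotics, preasymptotics, and $d$-dependence, \emph{Constr. Approx.} \textbf{42} (2015), 353--398.
\bibitem{Massart} P.~Massart, \emph{Concentration Inequalities and Model Selection}, Springer, 2007.
\bibitem{NSW} E.~Novak, I.~H.~Sloan and H.~Wo\'zniakowski, Tractability of approximation for weighted Korobov spaces on classical and quantum computers, \emph{Found. Comput. Math.} \textbf{4} (2004), 121--156.
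\bibitem{Pinsker} M.~S.~Pinsker, Optimal filtering of square-integrable signals in Gaussian noise, \emph{Probl. Inf. Transm.} \textbf{16} (1980), 120--133.
\bibitem{Rigollet} P.~Rigollet, Adaptive density estimation using the blockwise Stein method, \emph{Bernoulli} \textbf{12} (2006), 351--370.
\bibitem{RT} P.~Rigollet and A.~B.~Tsybakov, Linear and convex aggregation of density estimators, \emph{Math. Methods Statist.} \textbf{16} (2007), 260--280.
\bibitem{Tsybakov} A.~B.~Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
\bibitem{YTWH} Z.~Ye, H.~Tan, X.~Wang and Z.~He, Density estimation via periodic scaled Korobov kernel method with exponential decay condition, arXiv:2506.15419 (2025).
\end{thebibliography}

\end{document}
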